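\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\U}{\mathbb{U}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ev}[1]{\mathcal{#1}}

\title{The two ways to surround a point\\ in critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schramm computed the limiting probability that the center of a disk is
surrounded by a boundary arc $A$ together with a critical percolation cluster
attached to it. This happens because of a path from $A$ to $A$, or because of
a circuit joined to $A$. We give a formula for each of the two probabilities.
We also determine the limit law of the set where the cluster surrounding the
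center meets the boundary and, for $4<\kappa<8$, the probability that
$\mathrm{SLE}_\kappa$ leaves a given point connected to the positive real axis.
\end{abstract}

In 2001, O.~Schramm~\cite{Sch} used S.~Smirnov's theorem~\cite{Smi} to find the
asymptotic probability that the center of a disk is surrounded by a boundary
arc together with a percolation cluster attached to it. The event says on which
side of the center an interface passes. Formulas of this kind have since been
obtained for two curves~\cite{LV} and for two points~\cite{BV,KSS}. Schramm
remarked that his event can occur in two topologically different ways, and that
its probability is the mean of a random variable with three values. His formula
neither separates the two ways nor gives the distribution of the variable. We do
both, and we find the distribution when the arc is replaced by any finite union
of arcs. One of the proofs builds on a recent formula of J.~Miller and
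W.~Werner~\cite{MW}. This and other related work is discussed at the end.

\medskip

Color the faces of a hexagonal grid of mesh $\delta$ black or white by
independent fair coins, and assume that $0$ is interior to a hexagon. A
{\bf lattice domain} is a simply connected domain containing $0$ which is the
interior of a finite union of hexagons. Its {\bf corners} are the boundary
vertices that belong to only one of its hexagons. Boundary arcs will always end
at corners, and clusters are taken within the domain. We replace the unit disk
$\U$ by the lattice domain formed by the hexagons that meet it, and the
endpoints of arcs of $\p\U$ by the nearest corners. A cluster {\bf surrounds}
$0$ if it contains $0$ or a circuit around $0$.

Let $A=\{e^{it}:0\le t\le\theta\}$, where $0<\theta<2\pi$, and let $B$ be the
complementary arc. The two ways are the following events.
\begin{itemize}
\item[$\ev P$:] Some path of distinct black hexagons, with both ends on $A$,
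separates $0$ from $B$.
\item[$\ev C$:] Some black cluster surrounds $0$ and touches $A$.
\end{itemize}
Paths are drawn through the centers of their hexagons, and end at midpoints of
boundary edges. Schramm's event is $\ev A=\ev P\cup\ev C$, and his theorem can
be written as
$$
\lim_{\delta\downarrow0}\P[\ev A]=S(\theta):=
\int_0^\theta \sin^{-2/3}(t/2)\,dt\Big/\int_0^{2\pi}\sin^{-2/3}(t/2)\,dt\,.
$$

\begin{theorem}\label{twoways}
$$
\lim_{\delta\downarrow0}\P[\ev P]
=\frac{\theta}{4\pi}\bigl(1-S(\theta)\bigr)+\frac1\pi\int_0^\theta t\,S'(t)\,dt\,,
\qquad
\lim_{\delta\downarrow0}\P[\ev C]=S(\theta)-\frac{q(\theta)}2\,,
$$
where
\begin{equation}\label{qarc}
q(\theta):=\frac1{6\sqrt3\,\pi}\int_0^\theta\!\!\int_0^v
\Bigl(\frac{\sin(u/2)}{\sin(v/2)}\Bigr)^{2/3}du\,dv\,.
\end{equation}
\end{theorem}

Together with $S(\theta)$, this determines the joint law of the two events. For
a half circle, $\ev P$, $\ev C$ and $\ev P\cap\ev C$ have limiting probabilities
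of about $0.26$, $0.45$ and $0.21$.

\medskip

The second formula is part of a more general one. The clusters that surround $0$
are nested, and exactly one of them touches the boundary. Call it $C$, and let
$\Sigma$ be its intersection with the boundary. Following~\cite{Sch}, put $X=1$
if $\Sigma\subset A$, $X=0$ if $\Sigma\subset B$, and $X=1/2$ otherwise. As
observed there,
\begin{equation}\label{AX}
\ev A=\{X=1\}\cup\{X=1/2,\ C\hbox{ is black}\}\,,\qquad\hbox{so}\qquad
\P[\ev A]=\E[X]\,.
\end{equation}
The definition of $X$ makes sense for a union of arcs. Let
$x_1<\dots<x_{2n}<x_1+2\pi$, let $A$ be the union of the arcs
$A_i=[x_{2i-1},x_{2i}]$, described by their angles, and let $B$ be the union of
the remaining arcs. Write $d(y)=2|\sin(y/2)|$, and for $u_i\in A_i$ set
$$
\Phi=\prod_{j<l}d(x_j-x_l)^{1/3}\prod_{i<k}d(u_i-u_k)^{4/3}
\prod_{i,j}d(u_i-x_j)^{-2/3},\qquad
s=\sum_i u_i-\frac12\sum_j x_j\,.
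$$
With $\beta=\Gamma(1/3)^2/\Gamma(2/3)$, define
$$
q(A):=\frac1{\sqrt3\,\pi\,\beta^{n}}
\int_{A_1\times\dots\times A_n}s\,\sin(s/3)\,\Phi\;du_1\cdots du_n\,.
$$

\begin{theorem}\label{law}
For every such $A$,
$$
\lim_{\delta\downarrow0}\P[X=1]=q(A)\,,\qquad
\lim_{\delta\downarrow0}\P[X=0]=q(B)\,.
$$
If $A$ is one arc of length $\theta$, then $q(A)=q(\theta)$. The set $\Sigma$
converges in law, in the Hausdorff metric, to the random compact subset of
$\p\U$ which is contained in each $A$ with probability $q(A)$.
\end{theorem}

The first formula of Theorem~\ref{twoways} comes from a statement about
$\mathrm{SLE}$. Fix $\kappa\in(4,8)$ and $z_0$ in the upper half plane $\H$. Let
$\p_tg_t=2/(g_t-W_t)$ be chordal $\mathrm{SLE}_\kappa$, so that $W/\sqrt\kappa$
is a Brownian motion, and let $\gamma$ be its trace. We recall from~\cite{RS}
that $\gamma$ is a.s.\ continuous and transient, that it a.s.\ misses $z_0$ and
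swallows it at a finite time $\tau$, and that it avoids any given compact
subinterval of $(0,\infty)$ with positive probability. Put
$$
a=4/\kappa\,,\qquad \nu=2a-1\in(0,1)\,,\qquad
h(\ph)=\int_0^\ph\sin^{\nu-1}t\,dt\Big/\int_0^\pi\sin^{\nu-1}t\,dt\,.
$$
By~\cite[Theorem~2]{Sch}, $\gamma$ passes to the left of $z_0$ with probability
$h(\pi-\arg z_0)$. It may do so by closing a loop around $z_0$, or by landing on
the real axis. Let $\ev R$ be the event that $z_0$ can be joined to $(0,\infty)$
by a path in $\overline\H\setminus\gamma[0,\infty)$.

\begin{theorem}\label{sle}
Let $\kappa\in(4,8)$ and $\ph=\pi-\arg z_0$. Then
$$
\P[\ev R]=b(\ph):=\frac{8-\kappa}{4\pi}\,\ph\,\bigl(1-h(\ph)\bigr)
+\frac2\pi\int_0^\ph t\,h'(t)\,dt\,.
$$
\end{theorem}

At $\kappa=4$, where there are no loops, the formula reduces to $b=h=\ph/\pi$.
As $\kappa\uparrow8$, it tends to $0$.

\medskip

Let $O_t$ be the infimum of $g_t(x)$ over the points $x>0$ not yet swallowed.
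It is continuous and nondecreasing, and $dO_t=2\,dt/(O_t-W_t)$ when $O_t>W_t$.
The times with $O_t=W_t$ form a null set, since $(O-W)/\sqrt\kappa$ is a
reflected Bessel process. For $t<\tau$ write $g_t(z_0)=x_t+iy_t$ and
$$
\ph_t=\pi-\arg\bigl(g_t(z_0)-W_t\bigr)\,,\qquad
\chi_t=\pi-\arg\bigl(g_t(z_0)-O_t\bigr)\,.
$$
Then $0<\chi_t\le\ph_t<\pi$, and $\chi_t/\pi$ is the harmonic measure from $z_0$
of what remains of the positive axis.

\begin{lemma}\label{ends}
Almost surely, the following holds as $t\uparrow\tau$. On $\ev R$, we have
$\ph_t\to\pi$ and $\inf_t\chi_t>0$. Off $\ev R$, either $\ph_t\to0$, or
$\ph_t\to\pi$ and $\chi_t/(\pi-\ph_t)\to0$.
\end{lemma}

\begin{proof}
It is shown in~\cite{Sch} that $\ph_t$ tends to $0$ or to $\pi$. On $\ev R$, the
component of $z_0$ in $\H\setminus\gamma$ has an interval of the positive axis on
its boundary. This bounds $\chi_t$ from below, and so $\ph_t\to\pi$.

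Fix $\lambda>1$, and choose $\rho,c>0$ so that $\gamma$ avoids the rectangle
$[1,\lambda+1]\times[0,\rho]$ with probability $c$. By the Markov property and
scaling, the conditional probability of $\ev R$ at time $t$ is at least $c$
whenever
$$
y_t\le\rho\,(x_t-W_t)\qquad\hbox{and}\qquad O_t-W_t\le\lambda\,(x_t-W_t)\,.
$$
Since $\ev R$ is determined by $\gamma[0,\tau]$, this conditional probability
tends to $0$ off $\ev R$. If $\ph_t\to\pi$, the first inequality eventually
holds, so the second eventually fails. As $\lambda$ was arbitrary,
$(O_t-x_t)/(x_t-W_t)\to\infty$, which gives $\chi_t/(\pi-\ph_t)\to0$.
\end{proof}

Put $k=\cot\ph-\cot(\ph-\chi)$ and
$$
\mathcal L=\p_\ph^2+(1-\nu)\cot\ph\,\p_\ph+a\,k\,\p_\chi\,.
$$

\begin{lemma}\label{G}
There is a bounded smooth function $G$ on $\{0<\chi\le\ph<\pi\}$ such that
$\mathcal LG=0$ for $\chi<\ph$, while $G=b(\ph)$ and $\p_\chi G=0$ for
$\chi=\ph$. Moreover, $G\to0$ as $\ph\to0$. As $\ph\to\pi$, we have $G\to1$ if
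$\chi$ stays away from $0$, and $G\to0$ if $\chi/(\pi-\ph)\to0$.
\end{lemma}

\begin{proof}
The form of the solution is modeled on~\cite{MW}. We look for $g=\p_\chi G$,
which should satisfy
$$
\mathcal Mg:=\p_\ph^2g+(1-\nu)\cot\ph\,\p_\ph g+a\,\p_\chi(kg)=0\,.
$$
In this proof let $s=\ph-2\chi\in[-\ph,\ph]$, and put
$$
R(\ph,s)=(\cos s-\cos\ph)^a=\bigl(2\sin\chi\,\sin(\ph-\chi)\bigr)^a,\qquad
\Psi=\frac{\sin^\nu\ph}{R}\,.
$$
The identity $-k\cot\chi=1+\cot\ph\,\cot(\ph-\chi)$ gives
$\mathcal M\Psi=(1-a)^2\,\Psi$. Hence, for a function $T$ of the variables
$(\ph,s)$,
$$
\mathcal M(\Psi T)=\Psi\,\mathcal NT\,,\qquad
\mathcal N:=(\p_\ph+\p_s)^2+2ak\,\p_\ph+(1-a)^2.
$$

Let $K(\ph)=(1-h(\ph))\sin^{-\nu}\ph$. It is smooth on $(0,\pi]$, with
$K'(\pi)=0$ and $K'(\ph)=O(\ph^{-2a})$. Differentiation in the variables
$(\ph,s)$ shows that
\begin{gather*}
K''+2a\cot\ph\,K'=\nu K\,,\\
R_{ss}=R_{\ph\ph}-2a\cot\ph\,R_\ph-a^2R\,,\qquad
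R_\ph+R_s=a\cot(\ph-\chi)\,R\,.
\end{gather*}
Therefore $J:=\nu KR-K'R_\ph$ satisfies
$$
J_\ph=-K'\,\bigl(R_{ss}+(1-a)^2R\bigr)\,,\qquad
(\p_\ph+2\p_s+2ak)(K'R)=J\,.
$$
It follows that for any smooth $V$ the function
$$
T(\ph,s):=V(s)+\int_\ph^\pi K'(\psi)\,R(\psi,s)\,d\psi
$$
has
\begin{equation}\label{NT}
\mathcal NT=V''(s)+(1-a)^2\,V(s)-\nu K(\pi)\,(1+\cos s)^a.
\end{equation}
For $-\pi<s<0$ take $V(s)=-\int_{-s}^\pi K'R\,d\psi$. Then
\begin{equation}\label{Tneg}
T(\ph,s)=-\int_{-s}^\ph K'(\psi)\,R(\psi,s)\,d\psi\qquad(s<0)\,.
\end{equation}
Rescaling the ranges of integration to $[0,1]$ shows that $V$ is smooth, and
that~\eqref{Tneg} is $(\ph+s)^{1+a}$ times a function smooth up to $\ph=-s$. So
$\mathcal NT$ is $(\ph+s)^{a-1}$ times such a function. By~\eqref{NT} it does
not depend on $\ph$. Since $a$ is not an integer, it vanishes. Now extend $V$ to
$[-\pi,\pi]$ by requiring the right side of~\eqref{NT} to be zero. Then
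$\mathcal NT=0$ for all $|s|<\ph$.

Since $K'R$ is bounded, $T$ is continuous on $\{|s|\le\ph\le\pi\}$. By
\eqref{Tneg} and the relation $T(\ph,s)=T(\ph,-s)+V(s)-V(-s)$, we have
$T=O(\ph)$ and $T(\pi,-\pi)=0$. The same two formulas describe $g:=\Psi T$ at the
ends of the range of $\chi$. Near $\chi=0$, it has the form
$\chi^{-a}f_1+\chi f_2$ with $f_1,f_2$ smooth in $(\ph,\chi)$. Near $\chi=\ph$,
it is smooth and
\begin{equation}\label{gdiag}
g=-\frac{2\sin^\nu\ph\;K'(\ph)}{1+a}\,(\ph-\chi)+O\bigl((\ph-\chi)^2\bigr)\,.
\end{equation}
Thus $G_0(\ph,\chi):=\int_0^\chi g(\ph,t)\,dt$ is smooth, $\p_\chi G_0$ vanishes
on the diagonal, and $\mathcal LG_0=\int_0^\chi\mathcal Mg\,dt=0$. There is no
boundary term at $\chi=0$, because $kg=O(\chi^{1-a})$.

The total mass of the measure $\Psi\,d\chi$ on $(0,\ph)$ stays bounded as
$\ph\to0$, by scaling. As $\ph\to\pi$, substitute $\chi=(\pi-\ph)r$ on the lower
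half of the interval. By dominated convergence, the measure tends to the finite
measure $(2r(1+r))^{-a}dr$. The upper half is symmetric, and its mass
concentrates where $T$ tends to $T(\pi,-\pi)=0$. Consequently $G_0=O(\ph)$.
Also, as $\ph\to\pi$, $G_0$ tends to $0$ if $\chi/(\pi-\ph)\to0$, and to a
constant $c_0$ if $\chi$ stays away from $0$.

It remains to compute $b_0(\ph):=G_0(\ph,\ph)$. Write
$G_0=b_0-\int_\chi^\ph g\,dt$, and let $\chi\uparrow\ph$ in $\mathcal LG_0=0$.
By~\eqref{gdiag},
$$
b_0''+(1-\nu)\cot\ph\;b_0'=-2\sin^\nu\ph\;K'
=2\bigl(h'+\nu\cot\ph\,(1-h)\bigr)\,.
$$
On the other hand, $b'=\frac\kappa{4\pi}\bigl(\nu(1-h)+\ph h'\bigr)$, which gives
$$
b''+(1-\nu)\cot\ph\;b'=\frac{\kappa(1-\nu)}{4\pi}
\bigl(h'+\nu\cot\ph\,(1-h)\bigr)\,.
$$
The homogeneous equation has the solutions $1$ and $h\asymp\ph^\nu$, whereas
$b_0$ and $b$ are $O(\ph)$. Hence $b_0$ is a positive multiple of $b$. Since
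$b(\pi)=1$, the factor is $c_0$, and $G=G_0/c_0$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sle}]
Let $w=(x_t-W_t)/y_t=-\cot\ph_t$ and $v=(x_t-O_t)/y_t=-\cot\chi_t$. When $v<w$,
the Loewner equation gives
$$
dw=-\frac{dW_t}{y_t}+\frac{4w}{1+w^2}\,\frac{dt}{y_t^2}\,,\qquad
dv=-\frac{2(1+v^2)}{(w-v)(1+w^2)}\,\frac{dt}{y_t^2}\,.
$$
So the drift of $G(\ph_t,\chi_t)$ is
$\frac\kappa2\,y_t^{-2}\sin^4\ph_t\;\mathcal LG\,dt=0$. The times with $v=w$
contribute nothing, since they form a null set on which $\p_\chi G=0$. Hence
$G(\ph_t,\chi_t)$ is a bounded martingale. It starts at $b(\ph)$, and by
Lemmas~\ref{ends} and~\ref{G} it converges to the indicator of $\ev R$.
\end{proof}

We turn to Theorem~\ref{law}, beginning with the integrals. For an entire
function $F$, let $I_F(A)=\beta^{-n}\int F(s)\,\Phi\,du$, and set
$I_F(\emptyset)=F(0)$ and $I_F(\p\U)=F(\pi)+F(-\pi)$. Let
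$$
L_j=3\,\p_{x_j}^2+\sum_{l\ne j}\cot\frac{x_l-x_j}2\;\p_{x_l}\,.
$$
In a {\bf simple collision}, two neighboring points on the circle merge, while
all other pairs stay apart.

\begin{lemma}\label{integrals}
Fix $n$ and $F$.
\begin{enumerate}
\item[(i)] $I_F$ is smooth, and $L_jI_F=I_{3F''/4+F/12}$ for every $j$.
\item[(ii)] If $A$ tends to $A'$ by a simple collision, then $I_F(A)\to I_F(A')$.
Here an arc which has shrunk to a point is discarded.
\item[(iii)] $I_F$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the $3n$ points $x_l,u_i$ by $y_\alpha$, and give them the charges
$e_\alpha=1$ and $e_\alpha=-2$, respectively. Then
$\Phi=\prod_{\alpha<\alpha'}d(y_\alpha-y_{\alpha'})^{e_\alpha e_{\alpha'}/3}$.

(i) Let $\zeta(y)=\frac12\cot(y/2)$, $\zeta_\alpha=\zeta(y_\alpha-x_j)$ and
$Z=\sum e_\alpha\zeta_\alpha$, with $x_j$ omitted from all sums. Using
$\zeta(y_\alpha-y_{\alpha'})(\zeta_\alpha-\zeta_{\alpha'})
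=-\zeta_\alpha\zeta_{\alpha'}-\frac14$, we find
\begin{align*}
3\,\Phi^{-1}\p_{x_j}^2\Phi&=\frac{Z^2}3+\sum e_\alpha\zeta'_\alpha\,,\\
\Phi^{-1}\sum2\zeta_\alpha\,\p_{y_\alpha}\Phi&=
-\frac{Z^2}3+\sum\frac{e_\alpha^2+2e_\alpha}3\,\zeta_\alpha^2+\frac{3n-1}6\,.
\end{align*}
When the lines are added, each of the $2n-1$ points $x_l$ contributes
$\zeta_\alpha'+\zeta_\alpha^2=-1/4$, and each $u_i$ contributes
$-2\zeta_\alpha'$. If the factor $F(s)$ is included, the terms with $F'$ are
$ZF'$ and $-ZF'$. Therefore
$$
L_j(F\Phi)+\sum_i\p_{u_i}\Bigl(\cot\frac{u_i-x_j}2\;F\Phi\Bigr)
=\Bigl(\frac34F''+\frac1{12}F\Bigr)\Phi\,.
$$
Up to a nonzero constant factor, integration over $A_i$ can be replaced by
integration over a Pochhammer contour around its endpoints, lying close to
$A_i$. These contours can be kept fixed when the $x_l$ vary slightly, and total
derivatives integrate to zero on them. This proves (i).

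(ii) If $A_i$ shrinks, its two endpoints and $u_i$ have total charge zero, so
their interaction with the other points tends to $1$. The integral over $u_i$
tends to $\int_0^1(r(1-r))^{-2/3}dr=\beta$.

Suppose that $n\ge2$ and that the gap between $A_i$ and $A_{i+1}$ has length
$\eps\to0$. Let $v,w$ be the distances of $u_i,u_{i+1}$ from the gap. The factors
of $\Phi$ that involve only these two points and the ends of the gap are
comparable to
$$
\eps^{1/3}\,(v+w+\eps)^{4/3}\,\bigl(v(v+\eps)\,w(w+\eps)\bigr)^{-2/3}.
$$
For small fixed $\eta$, the region $v,w\ge\eta$ contributes $O(\eps^{1/3})$. On
$\{v<\min(w,\eta)\}$ put $v=\eps r$. The last display, multiplied by $dv$, is then
at most a constant times $(r(1+r))^{-2/3}(1+1/w)^{2/3}\,dr$, so dominated
convergence applies. Again three points of total charge zero disappear, leaving
the factor $\int_0^\infty(r(1+r))^{-2/3}dr=\beta$. The limit is the part of
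$I_F(A')$ in which the variable of the merged arc lies in $A_{i+1}$. The region
$\{w<\min(v,\eta)\}$ gives the other part. When $n=1$ and the gap closes, the
same substitution at the two ends of $A$ gives $F(\pi)+F(-\pi)$.

(iii) As $|s|\le\pi$, we need only bound $\int\Phi\,du$. Constants may depend on
$n$, and distances are measured along the circle. Let $r_i$ be the distance from
$u_i$ to the nearer end of $A_i$. For $t\in(0,\pi)$, divide the $3n$ points into
groups by linking points at distance at most $t$. The $dt/t$ measure of the set
of $t$ for which $y_\alpha,y_{\alpha'}$ are in one group is
$-\log d(y_\alpha-y_{\alpha'})+O(1)$, and $u_i$ is alone in its group exactly
when $t<r_i$. A group with $m$ points $x_l$ and $m'$ points $u_i$ has charge
$e=m-2m'$, and the sum of $e_\alpha e_{\alpha'}/3$ over its pairs is
$e(e-1)/6-m'$. Hence
$$
\log\Bigl(\Phi\prod_ir_i\Bigr)=O(1)-\int_0^\pi
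\sum_{\text{groups with }m\ge1}\frac{e(e-1)}6\;\frac{dt}t\,.
$$
Each term is nonnegative, and is at least $1/3$ unless $e\in\{0,1\}$.

Let $\Lambda$ consist of $\pi$ and the distances between the points $x_l$.
Suppose that $(r_i/\lambda,\lambda r_i)$ misses $\Lambda$, with $\lambda>3n$. For
$r_i/\lambda<t<\lambda r_i/(3n)$, the group of the endpoint nearest to $u_i$ has
constant $m$. Its charge is nonincreasing, and drops by at least $2$ at $t=r_i$.
So the charge lies outside $\{0,1\}$ for all $t<r_i$ in this range, or for all
$t>r_i$ in this range. The integral is thus at least $D_i/3-O(1)$, where
$D_i=\operatorname{dist}(\log r_i,\log\Lambda)$. Averaging over $i$ gives
$$
\Phi\le O(1)\prod_i r_i^{-1}e^{-D_i/(3n)}.
$$
Since $\Lambda$ has a bounded number of elements, each factor has bounded
integral.
\end{proof}

Next come three lemmas about percolation. Consider lattice domains
$\Omega_\delta\subset2\U$, with $\delta\to0$ along a sequence and
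$\operatorname{dist}(0,\p\Omega_\delta)$ bounded below, and conformal maps
$\Omega_\delta\to\U$ fixing $0$. Suppose that each domain has $m$ marked corners,
whose images converge to distinct points $e^{ix_1},\dots,e^{ix_m}$. We call this
an {\bf approximating sequence} for $x=(x_1,\dots,x_m)$. The first lemma is a
standard form of the Russo--Seymour--Welsh (RSW) estimate; the argument is
from~\cite{KeS}.

\begin{lemma}\label{rsw}
There is a function $\epsilon(\lambda)$, tending to $0$ as $\lambda\to\infty$,
with the following property. Take an approximating sequence, a point
$\xi\in\p\U$, and $0<\rho<\lambda\rho\le1/2$. For small $\delta$, with
probability at least $1-\epsilon(\lambda)$, the preimage of
$\{z\in\U:\rho<|z-\xi|<\lambda\rho\}$ contains both a black and a white curve
joining its two sides on $\p\Omega_\delta$.
\end{lemma}

\begin{proof}
The family of curves joining these sides has extremal length at most
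$\pi/\log\lambda$. Let $\ell$ be the infimum of their lengths. For small $\delta$
the two sides lie in disjoint unions of edges, so $\ell$ is at least the length
of an edge. If a curve joining the other two sides has diameter $r\ell$, the
Euclidean metric on its $\ell$-neighborhood shows that the extremal length is at
least $1/(\pi(r+1)^2)$. So $r$ is large when $\lambda$ is. If the required curve
of one color is missing, there is such a transversal curve of the other color,
and it meets a fixed curve of length at most $2\ell$. By RSW~\cite{Gr}, this has
probability $O(r^{-c})$ for some $c>0$.
\end{proof}

For a lattice domain $\Omega$ and a union $A$ of boundary arcs, let
$Q(\Omega,A)=\P[\Sigma\subset A]$. The cluster $C$ cannot cross curves of both
colors. Hence, by Lemma~\ref{rsw}, adding or removing an arc whose conformal
image is short changes $Q$ by a uniformly small amount in the limit
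$\delta\to0$.

Color $A$ black and its complement $B$ white. The {\bf exploration} from an
endpoint of an arc follows the interface that starts there, and reveals the
hexagons on its two sides. Stop it before it reveals $0$ or cuts off another
marked point from $0$. Let $\Omega'$ be the component of $0$ in the unrevealed
region, and $A'$ the black part of its boundary, where new boundary edges take
the color of the revealed hexagon. Let $N(\Omega)$ be the expected number of
clusters in $\Omega$ which surround $0$ and do not touch $\p\Omega$.

\begin{lemma}\label{mart}
At any such stopping time,
$$
Q(\Omega,A)+N(\Omega)=\E\bigl[Q(\Omega',A')+N(\Omega')\bigr]\,.
$$
The same holds for the white parts of the boundary.
\end{lemma}

\begin{proof}
Let $Y(\Omega,A)$ count the white clusters which surround $0$ and do not touch
$B$. By color symmetry, $2\,\E[Y(\Omega,A)]=N(\Omega)+Q(\Omega,A)$. Every revealed
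hexagon is joined, by revealed hexagons of its own color, to the boundary of
that color. So a cluster counted by $Y(\Omega,A)$ contains no revealed hexagon,
and none lies inside any of its circuits. It is therefore a cluster of $\Omega'$,
counted by $Y(\Omega',A')$. Conversely, a white cluster of $\Omega'$ that does
not touch the white boundary of $\Omega'$ is a whole cluster of $\Omega$, and
does not touch $B$. Thus $Y(\Omega,A)=Y(\Omega',A')$. Now take expectations,
using that the unrevealed colors are still independent and fair.
\end{proof}

We will not need to know $N$. If $A$ and $\tilde A$ agree near the starting point
of the exploration, then $N$ cancels, and $Q(\cdot,A)-Q(\cdot,\tilde A)$ is a
martingale.

We use the convergence of the exploration to
$\mathrm{SLE}_6$~\cite{Smi,CN} in the following form. Along an approximating
sequence, explore from the $j$th marked point, which is then replaced by the tip.
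Measure time by the decrease of the logarithm of the conformal radius at $0$. Up
to rotation, the images of the marked points converge in law to the diffusion
\begin{equation}\label{diff}
dx_j=\sqrt6\,d\mathsf B_t\,,\qquad dx_l=\cot\frac{x_l-x_j}2\,dt\quad(l\ne j)\,,
\end{equation}
locally uniformly before its first collision. Here $\mathsf B$ is a Brownian
motion, so the generator is $L_j$. See~\cite{KeS,KhS} for domains that converge
only in the Carath\'eodory sense, and~\cite{LSW2} for the equivalence of chordal
and radial $\mathrm{SLE}_6$.

If $f_*$ is a bounded function of marked lattice domains and $f$ is a bounded
function of $x$, define the {\bf error} $\Delta(x)$ as the supremum of
$\limsup|f_*(\Omega_\delta)-f(x)|$ over all approximating sequences for $x$.

\begin{lemma}\label{max}
Suppose that $f_*$ is a martingale under the exploration from the $j$th point,
and that $f$ is smooth and rotation invariant, with $L_jf=0$. Suppose that
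$\Delta\le M$ everywhere, and $\Delta\le M/2$ on an open set $E$.
If~\eqref{diff}, started at $x$, enters $E$ before its first collision with
probability $p$, then $\Delta(x)\le(1-p/2)M$.
\end{lemma}

\begin{proof}
Fix an approximating sequence for $x$. Stop when the configuration enters a
compact set $E'\subset E$, when two points come within distance $\eta$, or at
time $1/\eta$. After slightly enlarging $E'$ and adjusting $\eta$, this stopping
time $\sigma$ is a.s.\ a continuous function of the path of~\eqref{diff}. By
Skorokhod's representation, we may assume that the stopped domains
$\Omega'_\delta$ a.s.\ form an approximating sequence for $x(\sigma)$. Optional
stopping for the two martingales and Fatou's lemma give
$$
\limsup|f_*(\Omega_\delta)-f(x)|
\le\E\bigl[\limsup|f_*(\Omega'_\delta)-f(x(\sigma))|\bigr]
\le M-\frac M2\,\P[x(\sigma)\in E]\,.
$$
Let $E'$ increase to $E$, and let $\eta\to0$.
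\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}]
First let $A$ be one arc, of length $\theta$. On functions of $\theta$, each
$L_j$ acts as $L=3\p_\theta^2+\cot(\theta/2)\p_\theta$, whose kernel is spanned
by $1$ and $S\asymp\theta^{1/3}$. By Lemma~\ref{integrals}, $I_{\cos(s/3)}$ lies
in the kernel and tends to $1$ at both ends, so it equals $1$. The same lemma now
shows that $q(A)$ satisfies $Lq=1/(2\sqrt3\,\pi)$, and tends to $1$ as
$\theta\to2\pi$. It is $O(\theta^2)$, because $|s|\le\theta/2$. The
function~\eqref{qarc} solves the same equation and is also $O(\theta^2)$, so
$q(A)=q(\theta)$.

Let $\Delta_1(\theta)$ be the error between $Q$ and $q$. By Lemma~\ref{rsw}, it
tends to $0$ as $\theta\to2\pi$. We need a rate at the other end. By~\eqref{AX}
and Lemma~\ref{mart}, $\P[\ev A]=\bigl(1+Q(\Omega,A)-Q(\Omega,B)\bigr)/2$ is a
martingale. Its error with respect to $S$ tends to $0$ at both ends by
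Lemma~\ref{rsw}, and hence vanishes by Lemma~\ref{max} with $p=1$. If $X=1$, then
the increasing event $\ev A$ occurs, and so does its image under exchange of
colors. Harris' inequality gives $Q(\Omega,A)\le\P[\ev A]^2$. Therefore
\begin{equation}\label{small}
\Delta_1(\theta)=O(\theta^{2/3})\,.
\end{equation}

Take two arcs with the same initial point and with lengths $\alpha<\theta$, and
explore from that point. Let $\Delta_2(\alpha,\theta)$ be the error between the
difference of their values of $Q$ and $q(\theta)-q(\alpha)$. Lemma~\ref{max}
applies, by Lemma~\ref{mart} and because $Lq$ is constant. Clearly,
\begin{equation}\label{tri}
\Delta_1(\theta)\le\Delta_2(\alpha,\theta)+\Delta_1(\alpha)\,,\qquad
\Delta_2(\alpha,\theta)\le\Delta_1(\alpha)+\Delta_1(\theta)\,.
\end{equation}
Suppose that $M:=\sup\Delta_2>0$. Choose $\eta$ so that $\Delta_1\le M/4$ outside
$[2\eta,2\pi-2\eta]$. Then $\Delta_2\le M/2$ on $E=\{\alpha>2\pi-2\eta\}$.

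Under~\eqref{diff}, $\alpha_t$ is a diffusion with generator $L$, and
$\theta_t-\alpha_t\le(\theta-\alpha)e^{-t/2}$. Fix $t_0$ with
$2\pi e^{-t_0/2}<\eta$, and suppose that $\theta\le2\pi-\eta_1$ for some
$\eta_1>0$. If $\alpha_t$ stays in $(0,\alpha+\eta_1/2)$ until time $t_0$ and
later reaches $2\pi$ before $0$, then the pair enters $E$ before any collision.
The process $\alpha_t$ reaches $2\pi$ first with probability $S(\alpha)$.
Conditioned to do so, it is a diffusion with an entrance boundary at $0$, and
the requirement up to time $t_0$ has probability bounded below uniformly in
$\alpha$. Lemma~\ref{max} gives $c(\eta_1)>0$ such that
\begin{equation}\label{gain}
\Delta_2(\alpha,\theta)\le\bigl(1-c(\eta_1)\,\alpha^{1/3}\bigr)M
\qquad(\theta\le2\pi-\eta_1)\,.
\end{equation}
Take $\eta_1=2\eta$ and a small fixed $\alpha$. Then \eqref{small},
\eqref{gain} and the first inequality in~\eqref{tri} show that
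$M_1:=\sup\Delta_1<M$. Now choose a smaller $\eta_1$, so that
$\Delta_1\le(M-M_1)/2$ outside $[\eta_1,2\pi-\eta_1]$. By~\eqref{tri},
$\Delta_2\le(M+M_1)/2$ if $\alpha<\eta_1$ or $\theta>2\pi-\eta_1$. In the
remaining cases, \eqref{gain} bounds $\Delta_2$ away from $M$. This contradicts
the definition of $M$. Hence $\Delta_2=0$, and letting $\alpha\to0$
in~\eqref{tri} gives $\Delta_1=0$.

\medskip

Now let $n\ge2$. We claim that from every $x$, for a suitable $j$, the first
collision of~\eqref{diff} is simple with probability at least an absolute
constant $c>0$. Let $[x_j,x_{j+1}]$ be the shortest of the $2n$ arcs, with indices
taken cyclically, and let $\ell$ be its length. Consider the event that
$v_t=x_{j+1}-x_j$ hits $0$ before time $\ell^2/100$, and that until then
$v_t<1.1\,\ell$ and $\int2\,dt/v_t\le\ell/10$. If the drift $\cot(v/2)$ is replaced
by $2/v$, then $v/\sqrt6$ is a Bessel process of dimension $5/3$, and the
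probability of the event does not depend on $\ell$. It is positive: the process
can descend quickly to a very low level, and from there both the hitting time and
the integral are small with high probability, by scaling. The two drifts differ
by a bounded amount, so Girsanov's theorem gives a lower bound $c$ for the true
process. On this event, $x_j$ and $x_{j+1}$ stay within $\ell/10$ of the initial
arc. Any other point has speed at most $4/\ell$ while it is at distance at least
$\ell/2$ from $x_j$, so it moves by at most $\ell/25$. This proves the claim.

It follows that an error $\Delta$ vanishes if it tends to $0$ at every simple
collision and Lemma~\ref{max} applies to it for every $j$. Indeed, if
$M=\sup\Delta>0$, take $E$ to be the interior of $\{\Delta\le M/2\}$ and obtain
$M\le(1-c/2)M$.

We use this twice, each time by induction on $n$. First take $f_*=1$ and
$f=I_{\cos(s/3)}$. By Lemma~\ref{integrals} we get $I_{\cos(s/3)}=1$, and hence
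$$
L_j\,q(A)=\frac1{2\sqrt3\,\pi}\qquad\hbox{for all $n$ and $j$.}
$$
Next let $\Delta$ be the error between $Q(\cdot,A)$ and $q(A)$. Let $A_i$ be the
arc with endpoint $x_j$. Since $\Delta_1=0$, the function $\Delta$ is also the
error between the martingale $Q(\cdot,A)-Q(\cdot,A_i)$ and the function
$q(A)-q(A_i)$, which is annihilated by $L_j$. So Lemma~\ref{max} applies for every
$j$. At a simple collision, change the color of the short arc. By
Lemmas~\ref{integrals}(ii) and~\ref{rsw} and the induction hypothesis,
$\Delta\to0$. Therefore $\Delta=0$, that is, $\P[X=1]\to q(A)$. The same statement
for $B$ gives $\P[X=0]\to q(B)$.

Finally, $q(A)$ is continuous in the endpoints. So every subsequential limit in
law of $\Sigma$ is contained in $A$ with probability $q(A)$. These probabilities
determine the law of a random compact subset of the circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoways}]
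By~\eqref{AX}, $\ev A\setminus\ev C$ is the event that $X=1$ and $C$ is white. Its
probability is $\P[X=1]/2$, so the formula for $\ev C$ follows from
Theorem~\ref{law}.

Let $\gamma_\delta$ be the exploration path from $1$ to $e^{i\theta}$.
By~\cite{Smi,CN}, we may assume that it converges a.s., uniformly up to
parametrization, to the image of the $\mathrm{SLE}_6$ trace under a conformal map
$\H\to\U$ which takes $(0,\infty)$ to $A$. The preimage $z_0$ of $0$ has
$\pi-\arg z_0=\theta/2$, and $h(t/2)=S(t)$. In view of Theorem~\ref{sle}, it is
enough to show that $\P[\ev P]\to\P[\ev R]$.

Stop the trace when $\ph_t$ leaves $(\eps,\pi-\eps)$, and stop $\gamma_\delta$ by
the same rule for the harmonic measure of the black boundary. The boundary of the
remaining domain $\Omega'$ consists of a white arc $B'$, a subarc $A^{\rm old}$ of
$A$, and an arc $A^{\rm new}$ bordering revealed black hexagons. Their harmonic
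measures from $0$ converge to $1-\ph/\pi$, $\chi/\pi$ and $(\ph-\chi)/\pi$, where
$(\ph,\chi)$ is the stopped value. This follows from the convergence of the
curves, Beurling's estimate, and the fact that the trace meets the boundary in a
set of zero length. We consider three cases, and in each apply Lemma~\ref{rsw} at
the common endpoint of $B'$ and $A^{\rm old}$.

Suppose that $\ph=\pi-\eps$ and $\chi\ge\sqrt\eps$. For small $\eps$, with
conditional probability close to $1$, a black path in $\Omega'$ separates $B'$
from $0$, starts on $A^{\rm old}$, and ends on $A^{\rm old}\cup A^{\rm new}$. If
it ends on $A^{\rm new}$, continue it to $A$ through distinct revealed black
hexagons. The resulting path has both ends on $A$, and has $0$ and $B$ on opposite
sides. So $\ev P$ occurs.

Suppose that $\ph=\pi-\eps$ and $\chi\le\eps/\lambda$, with $\lambda$ large. With
conditional probability close to $1$, a white path in $\Omega'$ from $B'$ to
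$A^{\rm new}$ separates $A^{\rm old}$ from $0$. At each end that meets a revealed
hexagon, extend it through the center of that hexagon to the midpoint of an edge
of $\gamma_\delta$. We get a crosscut of the domain slit by $\gamma_\delta$, which
separates $0$ from what remains of $A$. Assume that there is also a black path as
in $\ev P$, and let $D$ be the open region which it cuts off and which contains
$0$. White hexagons attached to $B$ lie outside $D$, and hence so does
$\gamma_\delta$. The crosscut passes through only one black hexagon. There it
consists of two radial segments which start outside $D$ and can meet the black
path only at the center. So the crosscut misses $D$ as well. But $D$ connects $0$
to $A$, a contradiction. Thus $\ev P$ fails.

Suppose that $\ph=\eps$. With conditional probability close to $1$, a white path
from $B'$ to $B'$ separates the whole black boundary from $0$. Again $\ev P$
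fails.

By Lemma~\ref{ends}, for fixed $\lambda$ and all small enough $\eps$, the first
case holds a.s.\ on $\ev R$, and one of the other two holds a.s.\ off $\ev R$.
Letting $\delta\to0$, then $\eps\to0$, and then $\lambda\to\infty$ completes the
proof.
\end{proof}

\bigskip\noindent{\bf Discussion.}
For $\kappa=6$, the boundary problem of Lemma~\ref{G} is the zero eigenvalue case
of one posed by Lawler, Schramm and Werner~\cite[Appendix~B]{LSW1} for the
backbone exponent. That exponent was found by other means in~\cite{NQSZ}. Miller
and Werner~\cite{MW} recently presented explicit eigenfunctions for the problem,
as iterated integrals and without detailed proofs. The form of $G$ is taken from
their paper: when $\kappa=6$, it is a multiple of their function with the
eigenvalue set to zero. What is added here is the verification for all
$\kappa\in(4,8)$, the reduction on the diagonal to Schramm's function, and the
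identification with $\ev P$. A difference of probabilities of related path events
appears in the observable of Hongler and Smirnov~\cite{HS}.

The event $\{X=1\}$ asks for Schramm's event in both colors. In this sense
\eqref{qarc} is to Schramm's formula what Watts' formula, proved by
Dub\'edat~\cite{DubW}, is to Cardy's. The integrals in Theorem~\ref{law} are of the
Coulomb gas type of Dotsenko and Fateev~\cite{DF}, which Dub\'edat~\cite{DubE}
applied to multiple $\mathrm{SLE}$ and to crossings of polygons. An integral with
one such variable is used for annulus crossings in~\cite{MW}. The
bound~\eqref{small} plays the role of the Neumann condition in~\cite{LSW1}. The
constant $2\sqrt3\,\pi$ is the mean decrease of the logarithm of the conformal
radius between successive $\mathrm{CLE}_6$ loops~\cite{SSW}, as
Lemma~\ref{mart} would suggest, but the proof does not use this.

For a union of arcs, Theorem~\ref{law} gives the limits
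$\bigl(1+q(A)-q(B)\bigr)/2$ for $\E[X]$ and $\bigl(1-q(B)\bigr)/2$ for
$\P[\ev C]$. We do not have a corresponding extension of the formula for $\ev P$.

\end{document}
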